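\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{clm}{Claim}
\newcommand{\T}{\mathcal{T}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\Fill}{\textsc{Fill}}
\newcommand{\Complete}{\textsc{Complete}}

\begin{document}

\title{Fixed-Parameter Algorithms for Constructing Hybridization Networks from Multiple Trees with Missing Taxa}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}\noindent
We give exact algorithms that construct a phylogenetic network of minimum reticulation number, or of minimum level, from rooted trees with different leaf sets. For such inputs, even deciding whether level~1 suffices is NP-hard. We show that this hardness disappears when taxa are missing at random. Suppose that each of $n$ taxa occurs in each of $t\ge 5p^{-4}\ln n$ binary trees independently with probability at least $p$. Then, with high probability and whatever the shapes of the trees, an optimal network can be found in $(k/p)^{O(k)}\poly(n,t)$ time, where $k$ is its reticulation number or level. No restriction is placed on the network. This follows from worst-case bounds in terms of the triangular rank $\lambda$ of the taxon--tree incidence matrix. For any number of trees of out-degree at most $\Delta$, both problems are fixed-parameter tractable in $k+\lambda+\Delta$. For trees with arbitrary leaf sets and out-degrees, they are fixed-parameter tractable in $k+t$, and so is the tree-child version.
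\end{abstract}

\section{Introduction}

When lineages hybridize or exchange genes, different genes of the same taxa can follow different trees. A phylogenetic network accounts for this by containing, or \emph{displaying}, all of these trees. The \textsc{Hybridization Number} problem asks for such a network with as few reticulations as possible. A closely related problem minimizes the \emph{level}, the largest number of reticulations in a biconnected component.

\textsc{Hybridization Number} is NP-hard for two binary trees~\cite{BS}, so much of the work on it concerns fixed-parameter tractability (FPT) in the number $k$ of reticulations. Two binary trees on $n$ taxa can be handled in $O(3.18^kn)$ time~\cite{WBZ}. Kernels are known for any number of binary trees~\cite{IL}, and for multifurcating trees if their number or their out-degree is a second parameter~\cite{IKS}. Van Iersel, Janssen, Jones, Murakami, and Zeh~\cite{source} used cherry picking sequences to find optimal tree-child networks for $t$ binary trees in $O((8k)^k\poly(n,t))$ time. Such sequences have since given an algorithm for temporal networks~\cite{BIJK} and a characterization for orchard networks~\cite{BLS}.

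All of these results assume that the trees have the same leaf set. Real gene trees rarely do, and \cite{source} names this, together with multifurcations, as an obstacle to applying its algorithm. The assumption is costly: in the experiments of~\cite{source}, asking for 150 common taxa left 21 out of 159,905 gene trees. Different leaf sets are accepted by the Autumn algorithm for two trees~\cite{HL}, by the exponential-time program \textsc{Hybroscale}~\cite{Albrecht}, and by heuristics~\cite{BIJS}. To our knowledge, no FPT algorithm was known for three or more trees with different leaf sets.

Some assumption on the input is unavoidable. Whether a single tree displays all input trees can be decided in polynomial time~\cite{ASSU}. For each fixed $k\ge1$, however, it is NP-hard to decide whether a level-$k$ network does, even if every input tree has three leaves~\cite{JNS,IKM}. (For three-leaf trees that cover every triple of taxa, there is a polynomial-time algorithm for each fixed $k$~\cite{TH}.) The usual reduction rules also fail. The triplets $ax|y$ and $by|x$ and the two-leaf tree on $\{a,b\}$ are compatible, and $\{a,b\}$ is a cherry of every tree that contains both taxa, yet contracting it creates a conflict.

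Our contribution is to show that the difficulty is controlled by the pattern of missing taxa. We measure this pattern by the size $\lambda$ of a largest triangular submatrix of the taxon--tree incidence matrix. Complete data have $\lambda=1$, and $\lambda\le d+1$ if every tree lacks at most $d$ taxa or every taxon is absent from at most $d$ trees. The following results hold both for the reticulation number and for the level.
\begin{itemize}
\item For any number of trees of out-degree at most $\Delta$, the problem is FPT in $k+\lambda+\Delta$. If the trees are binary and every four taxa occur together in some tree, it can be solved in $(k\lambda)^{O(k)}\poly(n,t)$ time (Theorem~\ref{thm:main}).
\item If taxa are missing at random at any constant rate below one, then with high probability the problem for binary trees can be solved in $k^{O(k)}\poly(n,t)$ time, once $t$ exceeds a constant times $\log n$ (Theorem~\ref{thm:random}). Thus, a bound of the form obtained in~\cite{source} for complete trees and tree-child networks holds for incomplete trees and unrestricted networks.
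\item With no assumption on leaf sets or out-degrees, the problem is FPT in $k+t$. So is minimizing the reticulation number of a tree-child network (Theorem~\ref{thm:mso}).
\end{itemize}
The first and third results extend both tractability results of~\cite{IKS} to different leaf sets.

Like the algorithms of~\cite{KS,IKS}, ours guesses the generator of the network and fills its sides one at a time. We show that this can be done greedily from the top, in the manner of Aho et al.~\cite{ASSU}, if we know how each tree passes through the generator. There are too many trees to guess this for all of them. However, a tree reveals its position on a side once that side has received a few pieces of it, and the number of steps that involve a tree whose position is still hidden is bounded in terms of $\lambda$ and $\Delta$.

Section~\ref{sec:prelim} gives the definitions and reduces both problems to one search problem. Section~\ref{sec:alg} presents the algorithm. Section~\ref{sec:random} applies it to randomly missing taxa, and Section~\ref{sec:mso} treats unbounded out-degrees and tree-child networks. Section~\ref{sec:conclusion} lists open questions.

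\section{Preliminaries and Definitions}\label{sec:prelim}

\subsection{Phylogenetic Trees and Networks}

A \emph{tree} $T$ is rooted, has no node of out-degree one, and has its leaves labelled bijectively by a set $L(T)$ of taxa. The \emph{cluster} of a node is the set of taxa below it. The \emph{restriction} $T|Y$ is the tree on $Y\cap L(T)$ whose clusters are the non-empty intersections of clusters of $T$ with $Y$. A tree on $L(T)$ \emph{refines} $T$ if it has all clusters of $T$. We say that $T$ has the \emph{triplet} $xy|z$, for distinct $x,y,z\in L(T)$, if some cluster contains $x$ and $y$ but not $z$. A set of taxa \emph{meets} $T$ if it intersects $L(T)$.

A \emph{network} on $X$ is a directed acyclic graph with one \emph{root}, of in-degree 0 and out-degree 1. Every other node is a \emph{tree node} (in-degree 1, out-degree 2), a \emph{reticulation} (in-degree 2, out-degree 1), or a \emph{leaf} (in-degree 1, out-degree 0), and the leaves are labelled bijectively by $X$. Its \emph{level} is the largest number of reticulations in a non-trivial biconnected component, or 0 if there is none. It \emph{displays} $T$ if it contains a subdivision of a refinement of $T$. Allowing nodes of higher degree would not change the optima below, since such nodes can be resolved.

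\emph{Cleaning up} a graph means repeatedly deleting unlabelled leaves, merging parallel edges, and suppressing nodes of in-degree and out-degree 1. This keeps all displayed trees and increases neither the number of reticulations nor the level.

\begin{trivlist}
\item \textsc{Hybridization Number} (respectively, \textsc{Minimum Level})
\item \textbf{Input:} A collection $\T$ of $t$ trees with $X=\bigcup_{T\in\T}L(T)$ and $n=|X|$, and an integer $k\ge1$.
\item \textbf{Output:} A network on $X$ that displays every tree in $\T$ and has at most $k$ reticulations (respectively, level at most $k$), or \textsc{None} if there is no such network.
\end{trivlist}

Throughout, $\Delta\ge2$ is an upper bound on the out-degrees in $\T$. We write $\T|Y$ for the collection of trees $T|Y$ such that $Y$ meets $T$. The set $Y$ is \emph{compatible} if a network without reticulations displays $\T|Y$. This can be tested, and the network found, in polynomial time~\cite{ASSU}, which settles the case $k=0$.

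\subsection{Patterns of Missing Taxa}

The \emph{triangular rank} $\lambda$ of $\T$ is the greatest length of a sequence $(x_1,T_1),\dots,(x_\ell,T_\ell)$ of taxa and input trees such that
\begin{equation}\label{eq:ladder}
x_j\in L(T_j)\ \text{ for all } j,\qquad x_i\notin L(T_j)\ \text{ for all } i<j.
\end{equation}
This is essentially the semi-ladder index of the relation ``$x$ is missing from $T$''. Fabia\'nski et al.~\cite{FPST} used that index to bound the number of rounds of algorithms for domination problems. The taxa in such a sequence are distinct, and so are the leaf sets. Moreover, $T_\ell$ lacks at least $\ell-1$ taxa and $x_1$ is absent from at least $\ell-1$ trees. This gives the bounds on $\lambda$ mentioned in the introduction.

We call $\T$ \emph{$c$-covered} if every set of at most $c$ taxa lies in the leaf set of some tree. The case $c=4$ is a standard sufficient condition for decisive taxon coverage~\cite{SS}. Passing to $\T|Y$ preserves being $c$-covered and does not increase $t$, $\Delta$, or $\lambda$.

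We fix an inclusion-minimal subcollection of $\T$ whose leaf sets cover $X$ and call its members \emph{anchors}. Each anchor has a taxon that is in no other anchor, so there are at most $\lambda$ anchors.

\begin{lem}\label{lem:fresh}
In a sequence $Y_1,Y_2,\dots$ of sets of taxa, call $Y_j$ \emph{fresh} if it meets a tree that is met by fewer than $\Delta$ of the sets $Y_1,\dots,Y_{j-1}$. At most $\Delta\lambda$ sets are fresh.
\end{lem}

\begin{proof}
For each fresh $Y_j$, choose such a tree $T_j$ and a taxon $x_j\in Y_j\cap L(T_j)$. Fewer than $\Delta$ earlier taxa $x_i$ lie in $L(T_j)$. We can therefore colour the fresh indices, in increasing order, with $\Delta$ colours so that $x_i\notin L(T_j)$ whenever $i<j$ have the same colour. Each colour class satisfies~\eqref{eq:ladder}.
\end{proof}

\subsection{Scaffolds and Switchings}

Let $H\subseteq L(T)$. If $|H|\ge2$, the \emph{parts} of $H$ are the clusters of the children of the root of $T|H$. A singleton is its own only part, and the empty set has no parts. We write $H'\preceq_T H$ if $H'$ is a possibly empty union of parts of $H$. Equivalently,
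\begin{equation}\label{eq:triplet}
H'\subseteq H\text{, and $T$ has no triplet $xy|z$ with } x\in H',\ y\in H\setminus H',\ z\in H.
\end{equation}
Hence, for every set $W$,
\begin{equation}\label{eq:restrict}
H'\preceq_T H\quad\Longrightarrow\quad H'\cap W\preceq_T H\cap W.
\end{equation}

A \emph{$k$-frame} is defined like a network, except that parallel edges are allowed and the leaves, called \emph{sinks}, are unlabelled. It must have at most $k$ reticulations and at most $5k$ edges. This is a variant of the generators of~\cite{KS}. A \emph{$k$-scaffold} is a $k$-frame together with a possibly empty list of non-empty sets of taxa on each edge. These sets, called \emph{blocks}, must partition $X$. We view a scaffold as a graph: an edge with list $Y_1,\dots,Y_r$ is subdivided into $r+1$ \emph{segments}, and a leaf labelled $Y_i$ is attached to the $i$th subdivision node from the top.

A \emph{switching} of a network or scaffold selects one incoming edge of each reticulation. It determines a unique path from the root to the leaf containing each taxon $x$, the \emph{path of $x$}. With respect to a tree $T$, an edge \emph{carries} the set of all $x\in L(T)$ whose paths use it. The switching is \emph{valid for $T$} if $H'\preceq_T H$ whenever the incoming edge of a node of out-degree 2 carries $H$ and one of its outgoing edges carries $H'$. A scaffold \emph{displays} $\T$ if it has a valid switching for each tree in $\T$. The next lemma shows that this agrees with the notion for networks.

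\begin{lem}\label{lem:switch}
A network displays $T$ if and only if it has a switching that is valid for $T$. Under a valid switching of a network or scaffold, every carried set $H$ with $|H|\ge2$ is a union of clusters of children of the lowest common ancestor (LCA) of $H$ in $T$. In particular, if $T$ is binary, every non-empty carried set is a cluster of $T$.
\end{lem}

\begin{proof}
The edges that carry non-empty sets form a subdivision of a binary tree $T'$ on $L(T)$, together with a path from the root. Every tree on $L(T)$ that has a subdivision in the network arises in this way. If $T'$ refines $T$ and $H$ is the cluster of an internal node of $T'$, then each part of $H$ is a proper cluster of $T'|H$ and thus lies below one child of that node. So the switching is valid. Conversely, if it is valid, then each proper cluster of $T|H$ lies within the cluster $H'$ of one of the two children and is a cluster of $T|H'$. Induction on $|H|$ shows that $T'|H$ refines $T|H$.

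The second statement holds for $L(T)$. If it holds for $H$, then the parts of $H$ are clusters of siblings in $T$, so it holds for every union of parts of $H$.
\end{proof}

\begin{lem}\label{lem:scaffold}\leavevmode
\begin{enumerate}[label=(\roman*),noitemsep]
\item A network with at most $k$ reticulations displays $\T$ if and only if a $k$-scaffold with compatible blocks displays $\T$.
\item If $n\ge2$ and a network of level at most $k$ displays $\T$, then so does a $k$-scaffold whose blocks are proper subsets of $X$. Given any $k$-scaffold that displays $\T$, a network of level at most $k$ for $\T$ exists if and only if one exists for $\T|Y$ for every block $Y$.
\end{enumerate}
In both cases, the network can be assembled in polynomial time.
\end{lem}

\begin{proof}
Given a scaffold, replace each leaf $Y$ with a network displaying $\T|Y$ and clean up. Valid switchings of the pieces combine into valid switchings of the whole. Before cleaning up, each non-trivial biconnected component lies within one piece. This proves the ``if'' statements. A network for $\T$ yields one for $\T|Y$ by deleting the other taxa and cleaning up.

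It remains to obtain a scaffold from a network $N$. For (i), let $K$ consist of the reticulations and their ancestors other than the root. If $K$ is empty, take a one-edge frame with the single block $X$. For (ii), we may assume that the root edge is the only cut edge with all of $X$ below it, since everything above such an edge can be discarded. If the child $u$ of the root lies on no undirected cycle, take a one-edge frame whose two blocks are the sets of taxa below the children of $u$. Otherwise, let $K$ be the non-trivial biconnected component containing $u$.

In both remaining cases, $K$ contains all non-root ancestors of its nodes, every tree node of $K$ has a child in $K$, and every edge leaving $K$ is a cut edge. Replace the subnetwork below each edge leaving $K$ with a leaf labelled by its set of taxa. These blocks are compatible in (i) and proper in (ii). If the parent of a block is a reticulation, subdivide the edge between them and attach a sink to the new node. The result is a scaffold that displays $\T$. Its frame has $r\le k$ reticulations and $s\le r$ sinks, so counting degrees shows that it has $3r+2s-1\le5k$ edges.
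\end{proof}

We call a set of taxa \emph{admissible} if it is compatible, in the case of \textsc{Hybridization Number}, or a proper subset of $X$, in the case of \textsc{Minimum Level}. Admissibility can be tested in polynomial time and is inherited by subsets. A \emph{solution} is a $k$-scaffold with admissible blocks that displays $\T$.

By Lemma~\ref{lem:scaffold}, it suffices to find a solution or decide that none exists. For \textsc{Minimum Level}, we then recurse on $\T|Y$ for each block $Y$ with $|Y|\ge2$. Any solution will do, so fewer than $n$ searches are needed in total.

\section{Finding an Optimal Network}\label{sec:alg}

This section proves our main worst-case result.

\begin{thm}\label{thm:main}
\textsc{Hybridization Number} and \textsc{Minimum Level} can be solved in $(k\beta)^{O(k)}\poly(n,t)$ time, for each of the following values of $\beta$:
\begin{enumerate}[label=(\alph*),noitemsep]
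\item $\beta=2^{\Delta t}$;
\item $\beta=2^{\Delta^2\lambda^2}$;
\item $\beta=2^{\Delta^2\lambda}$, if $\T$ is $(2\Delta+1)$-covered;
\item $\beta=\lambda$, if the trees are binary and $\T$ is $4$-covered.
\end{enumerate}
\end{thm}

Section~\ref{sec:greedy} describes a greedy procedure that builds a solution when it is given information about another, unknown solution. Our algorithms simulate this procedure by guessing, that is, branching over, the little of this information that they need. Section~\ref{sec:track} does this for (a)--(c). For (d), Section~\ref{sec:complete} shows that the first block of an edge leaves only $O(\lambda^4)$ possibilities for the rest of its list, and Section~\ref{sec:first} shows how to guess the first blocks. Section~\ref{sec:proof} finishes the proof.

\subsection{Filling the Edges Greedily}\label{sec:greedy}

Assume that a solution $S^*$ exists. Let $\Gamma$ be its frame, let $m\le5k$ be the number of edges of $\Gamma$, and fix a valid switching $\sigma_T$ for each $T\in\T$. Let $F_T(e)$ be the set carried in $S^*$ by the first segment of the edge $e$ of $\Gamma$. Order the edges of $\Gamma$ so that each comes after all edges above it.

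The procedure maintains the set $R$ of taxa that have not been placed. While it processes $e$, we write
\[
H_T=F_T(e)\cap R.
\]
A non-empty set $Y\subseteq R$ is \emph{available} if it is admissible and $Y\cap L(T)\preceq_T H_T$ for all $T\in\T$.

\begin{quote}
\textbf{Procedure} \Fill
\begin{enumerate}[noitemsep]
\item Set $R=X$ and give every edge of $\Gamma$ an empty list.
\item For each edge $e$ in order: while an available set exists, choose any available set $Y$, append it to the list of $e$, and remove it from $R$.
\end{enumerate}
\end{quote}

\begin{lem}\label{lem:greedy}
Every execution of \Fill\ produces a solution $S$ in which each $\sigma_T$ is valid for $T$. At any time, $H_T$ is the set carried in $S$ by the segment of $e$ that follows the blocks placed on $e$ so far.
\end{lem}

\begin{proof}
Suppose that, while $e$ is processed, some block of $e$ in $S^*$ intersects $R$, and let $Y^*$ be the first such block. The segment above $Y^*$ in $S^*$ carries $F_T(e)$ minus the earlier blocks of $e$. The intersection of this set with $R$ is $H_T$, so $Y^*\cap R$ is available by~\eqref{eq:restrict}. Thus, all taxa that lie on $e$ in $S^*$ have been placed when \Fill\ leaves $e$. In particular, the blocks of $S$ partition $X$.

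Fix $T$. If $x\in L(T)$ is placed on $e$, then $x\in F_T(e)$. So, as a sequence of edges of $\Gamma$, the path of $x$ in $S$ is a prefix of its path in $S^*$. It follows that the new path uses the current segment of the current edge $e$ exactly when the old path uses $e$ and $x$ has not yet been placed. This proves the second statement.

By the definition of availability, $\sigma_T$ is therefore valid at all subdivision nodes of $S$. Consider a tree node $u$ of $\Gamma$, and let $W$ be the set of taxa of $T$ whose paths in $S$ pass through $u$. Each of them leaves $u$ along the same edge as in $S^*$. So the three sets carried at $u$ in $S$ are the intersections with $W$ of those carried in $S^*$, and validity at $u$ follows from~\eqref{eq:restrict}.
\end{proof}

Available sets can be found from connected components, as in~\cite{ASSU}. Suppose that we have a subcollection $\K\subseteq\T$ and a set $G_T\subseteq R\cap L(T)$ for each $T\in\K$. Join two taxa of $R$ if they lie in the same part of some $G_T$. The \emph{cells} are the connected components that avoid $L(T)\setminus G_T$ for all $T\in\K$. Then a set $Y\subseteq R$ satisfies $Y\cap L(T)\preceq_T G_T$ for all $T\in\K$ if and only if $Y$ is a union of cells.

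\subsection{Tracking a Small Number of Trees}\label{sec:track}

For any one tree $T$, we can \emph{track} $H_T$ by guessing among at most $2^\Delta$ options per edge. Indeed, consider the start of an edge $e$ and apply Lemma~\ref{lem:greedy}. If $e$ is the root edge, then $H_T=L(T)$. If $e$ leaves a reticulation, then $H_T$ is the union of its final values on the two incoming edges. If $e$ leaves a tree node, then $H_T$ is a union of parts of its final value on the incoming edge, and we guess which. Afterwards, $H_T$ only loses the taxa that we place.

A tree is \emph{hit} by each block that has been placed on the current edge and meets it. A tree that has been hit often enough does not have to be tracked.

\begin{lem}\label{lem:known}
If $T$ has been hit at least $\Delta$ times, then $H_T$ can be computed in polynomial time from $T$ and the blocks on the current edge.
\end{lem}

\begin{proof}
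Let $Z_1,\dots,Z_q$, with $q\ge\Delta\ge2$, be the non-empty intersections of these blocks with $L(T)$, and let $Z$ be their union. Let $H$ be the value of $H_T$ at the start of the edge, so $H_T=H\setminus Z$. By Lemmas~\ref{lem:switch} and~\ref{lem:greedy}, the parts of $H$ are clusters of children of a node $v$. Since $Z_1$ is a union of these parts and $Z_2\subseteq H\setminus Z_1$, the node $v$ is the LCA of $Z$.

Suppose that some part $C$ of $H$ is disjoint from $Z$. By induction on $j$, just before $Z_j$ is removed, $H_T$ consists of $C$ and at least one other part of $H$, so $Z_j$ is a union of parts of $H$. Then $v$ has at least $q+1>\Delta$ children, a contradiction. Hence $H$ is the union of the clusters of those children of the LCA of $Z$ that intersect $Z$.
\end{proof}

\begin{prop}\label{prop:abc}
In cases (a)--(c) of Theorem~\ref{thm:main}, there is a branching algorithm that, given $\Gamma$, has $\beta^{O(m)}$ branches, takes polynomial time on each, and follows an execution of \Fill\ on one of them.
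\end{prop}

\begin{proof}
For (a), track every tree, which gives at most $2^{\Delta tm}$ branches. Compute the cells for $\K=\T$ and $G_T=H_T$. Each admissible cell is available, and each available set contains an admissible cell. So no further guesses are needed.

For (b), track only the anchors, at a cost of at most $2^{\Delta\lambda}$ options per edge. Let $\K$ consist of the anchors and the trees hit at least $\Delta$ times. By Lemma~\ref{lem:known}, we can compute the cells for $\K$ and $G_T=H_T$. Every cell contains a part of $H_T$ for some anchor $T$, so there are at most $\Delta\lambda$ cells. Every available set is a union of cells.

If an admissible cell meets only trees in $\K$, then it is available and we place it. Otherwise, we guess either that the edge is finished or a union of cells that is available, which we place. This is a choice among at most $2^{\Delta\lambda}$ options. A block placed by such a guess contains an admissible cell, so it meets a tree outside $\K$ and is fresh in the list of the edge. By Lemma~\ref{lem:fresh}, there are at most $\Delta\lambda+1$ such guesses per edge. This proves (b).

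For (c), use the same algorithm. Once the edge has $\Delta$ blocks, there are at most $\Delta$ cells. Otherwise, take one taxon from each of $\Delta$ blocks and from each of $\Delta+1$ cells. A tree $T$ containing these taxa belongs to $\K$, and $H_T$ has at least $\Delta+1$ parts, which is impossible. So at most $\Delta$ guesses of blocks per edge have up to $2^{\Delta\lambda}$ options, and the others have at most $2^\Delta$. This gives $2^{O(\Delta^2\lambda)}$ options per edge.
\end{proof}

\subsection{Bounding the Number of Ways to Complete an Edge}\label{sec:complete}

In this subsection and the next, the trees are binary, $\Delta=2$, and $\T$ is $4$-covered. We no longer track any tree. Instead, we keep an estimate $G_T$ of $H_T$ for each tree that has been hit. When a block $Y$ hits $T$ for the first time and $Y\cap L(T)$ is the cluster of a non-root node, we let $G_T$ be the intersection of $R$ with the cluster of that node's sibling. After any other first hit, $G_T=\emptyset$. Each later block is removed from $G_T$. Cells are taken with respect to all trees that have been hit and these estimates.

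The following procedure is started after the first block $Y_1$ of an edge has been placed. Each recursive call works on its own copy of the list, $R$, and the estimates.

\begin{quote}
\textbf{Procedure} \Complete
\begin{enumerate}[noitemsep]
\item While some admissible cell meets only trees hit at least twice, place it.
\item Output the current list.
\item For each admissible non-empty union of cells, make a recursive call in which this union is placed next.
\end{enumerate}
\end{quote}

\begin{lem}\label{lem:complete-correct}
If \Fill\ has placed $Y_1$ as the first block of $e$, then it can continue so that the final list of $e$ is one of the outputs of \Complete.
\end{lem}

\begin{proof}
Assume that all blocks placed so far were available. Just before $T$ is first hit, $H_T$ is a cluster by Lemmas~\ref{lem:switch} and~\ref{lem:greedy}. The hit removes either all of $H_T$ or one of its two parts. Thus, $H_T\in\{\emptyset,G_T\}$ after one hit. A second hit is possible only if $H_T\ne\emptyset$, so $H_T=G_T$ after two or more hits.

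Consequently, every available set is a union of cells, and every cell placed in step~1 is available. When step~2 is reached, either no set is available and the output is the final list, or one of the recursive calls places an available set. The lemma follows by induction on $|R|$.
\end{proof}

\begin{lem}\label{lem:complete-count}
For every $R$ and $Y_1$, \Complete\ makes $O(\lambda^4)$ calls and thus has $O(\lambda^4)$ outputs.
\end{lem}

\begin{proof}
A block placed in step~3 contains an admissible cell that step~1 did not take, so it is fresh. By Lemma~\ref{lem:fresh}, the recursion has depth at most $2\lambda$.

Fix $x\in Y_1$. There are never three cells. Otherwise, a tree $T$ containing $x$ and one taxon from each would have been hit, and $G_T$ would have three parts.

If there are two cells $A$ and $B$, then all later cells lie in $A\cup B$. To see this, let $w\in R\setminus(A\cup B)$, and take a tree $T$ containing $x$, $w$, and one taxon from each of $A$ and $B$. One part of $G_T$ lies in $A$ and the other in $B$, so $w\in L(T)\setminus G_T$. Since $G_T$ only shrinks, $w$ never belongs to a cell.

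Call a recursive call, or the initial one, a \emph{fork} if it has two admissible cells in step~3. Other calls have at most one child. A fork with cells $A$ and $B$ has at most three. After placing $A$, all later cells lie in $B$. After placing $B$, they lie in $A$. After placing $A\cup B$, there are none.

We count the \emph{lowest} forks, those with no fork below them. For each lowest fork $v$, choose a taxon $z_v$ in one of its cells and a tree $T_v$ that contains $z_v$ and has been hit at most once. If $T_v$ was hit when the $i$th cell ($i\in\{1,2\}$) of a fork at depth $j$ was placed in step~3, give $v$ the label $(j,i)$. Otherwise, give it the label $0$. There are at most $4\lambda+1$ labels.

Let $v\ne w$ be lowest forks with $z_w\in L(T_v)$. Their paths in the recursion separate at a fork, say at depth $j$. There, the path to $v$ places the $i$th cell $A$, for some $i$, and the path to $w$ places the other cell. Hence $z_w\in A$, so $A$ hits $T_v$ and $v$ has the label $(j,i)$. The fork $w$ cannot have this label.

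Thus, among lowest forks with the same label, $z_w\in L(T_v)$ only if $v=w$. By~\eqref{eq:ladder}, each label occurs at most $\lambda$ times. There are therefore $O(\lambda^2)$ lowest forks. The depth bound now gives $O(\lambda^3)$ forks, hence $O(\lambda^3)$ calls without children, and $O(\lambda^4)$ calls in total.
\end{proof}

\subsection{Finding the First Block of Each Edge}\label{sec:first}

A non-empty set $B\subseteq X$ is a \emph{module} if $B\cap L(T)$ is empty or a cluster of $T$, for every $T\in\T$. By Lemma~\ref{lem:switch}, every block of a solution is a module. So are $X$ and all singletons. Modules correspond to the SN-sets of Jansson and Sung~\cite{JS}, and the next lemma adapts their basic properties.

\begin{lem}\label{lem:modules}
Any two modules are nested or disjoint, and all modules can be listed in polynomial time.
\end{lem}

\begin{proof}
If $B\setminus B'$, $B\cap B'$, and $B'\setminus B$ were all non-empty, a tree with one taxon from each would have two overlapping clusters. The smallest module $B(x,y)$ containing $x$ and $y$ is obtained from $B=\{x,y\}$ by repeatedly adding the smallest cluster of a tree $T$ that contains a non-empty set $B\cap L(T)$. For a module $B$ and $x\in B$, the modules $B(x,y)$ with $y\in B$ are nested, so the largest of them is $B$.
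\end{proof}

\begin{prop}\label{prop:d}
In case (d) of Theorem~\ref{thm:main}, there is a branching algorithm that, given $\Gamma$, has $(2m\lambda)^{O(m)}$ branches, takes polynomial time on each, and follows an execution of \Fill\ on one of them.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:complete-correct}, there is an execution of \Fill\ in which each non-empty list is an output of \Complete. Fix such an execution, and let $S$ be the resulting solution. Blocks, paths, and carried sets refer to $S$. For each edge, we guess whether its list is empty. If not, we guess its first block and then one of the $O(\lambda^4)$ outputs of \Complete. It remains to guess the first blocks.

Consider the start of an edge $e$ with first block $Y$, and let $R$ have its value at that time. Let
\[
Y=B_0\subsetneq B_1\subsetneq\dots\subsetneq B_d
\]
be all modules that contain $Y$ and lie in $R$. Let $\PP_d$ be the partition of $R$ into the maximal modules contained in $R$. Obtain $\PP_{j-1}$ from $\PP_j$ by replacing $B_j$ with its maximal proper submodules. Then $B_j\in\PP_j$. Every unplaced block lies within a member of $\PP_j$, because it is a module in $R$ and does not properly contain $Y$.

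We guess $B_d,B_{d-1},\dots,B_0$ in turn, each with one bit saying whether it is $Y$. The partition $\PP_j$ can be computed before $B_j$ is guessed. Call $B\in\PP_j$ \emph{shallow} if, for some anchor $T$, the set $B\cap L(T)$ is the cluster of a node of depth at most $m$ in $T|R$. Three claims bound the cost of these guesses.

\begin{clm}\label{clm:shallow}
$B_j$ is shallow.
\end{clm}

\begin{proof}
Take an anchor $T$ that $Y$ meets. Group the taxa in $R\cap L(T)$ by the first edge of $\Gamma$ on their path that is not earlier than $e$. Each group is the set carried by the first segment of its edge, and is thus a cluster of $T$. So at most $m$ clusters partition the leaves of $T|R$, and $H_T$ is one of them. Each subtree hanging off the path from the root of $T|R$ to the node with cluster $H_T$ contains another of them. This node therefore has depth at most $m-1$. The cluster $Y\cap L(T)$ has depth at most $m$, and $B_j\cap L(T)$ is a cluster containing it.
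\end{proof}

\begin{clm}\label{clm:few}
$\PP_j$ has at most $2\lambda m^2$ shallow members.
\end{clm}

\begin{proof}
Fix an anchor $T$. Call a node of $T|R$ \emph{mixed} if its cluster intersects two blocks. A non-root node whose cluster is $B\cap L(T)$, for some $B\in\PP_j$, has a mixed parent. It is thus enough to show that there are at most $m$ mixed nodes at each depth.

The paths of the taxa in the cluster $C$ of a mixed node first separate at some node $u$ of $S$. Charge $C$ to the edge of $\Gamma$ that contains the segment entering $u$. Suppose that two disjoint clusters $C$ and $C'$, with nodes $u$ and $u'$, are charged to the same edge, where $u$ is equal to or above $u'$. Then the segment entering $u$ carries a superset of $C\cup C'$. Some $x,y\in C$ leave $u$ along different edges, although $T$ has the triplet $xy|z$ for $z\in C'$. By~\eqref{eq:triplet}, this contradicts the validity of $\sigma_T$. Nodes of equal depth have disjoint clusters, so the claim follows.
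\end{proof}

\begin{clm}\label{clm:total}
The sum of the values $d$ over all edges with non-empty lists is less than $2m$.
\end{clm}

\begin{proof}
We first show that taxa $x\in B_j\setminus Y$ and $x'\in R\setminus B_j$ are never placed on the same edge. Suppose that both are placed on $e'$, which is $e$ or a later edge. Choose $y\in Y$ and a tree $T$ containing $x,x',y$. Since $B_j$ is a module, $T$ has the triplet $xy|x'$. The first segment of $e'$ carries a cluster containing $x$ and $x'$, and hence $y$. Since $y$ is placed on $e$, this forces $e'=e$. But then $x,x',y\in H_T$, $y\in Y$, and $x\notin Y$, which contradicts $Y\cap L(T)\preceq_T H_T$.

Let $D_j=B_j\setminus B_{j-1}$ for $1\le j\le d$. Applying this fact to $B_j$ and $B_{j-1}$ shows that no edge receives both a taxon of $D_j$ and a taxon of $R\setminus(D_j\cup Y)$. So at most one set $D_j$ has a taxon on $e$. Every other $D_j$ contains all taxa of some later edge with a non-empty list, including its first block. In that case, two different maximal proper submodules of $B_j$ contain first blocks.

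The modules form a rooted tree under inclusion, in which the first blocks are at most $m$ pairwise incomparable nodes. So at most $m-1$ modules have the property just described. A module occurs as some $B_j$ for at most one edge, since afterwards it no longer lies in $R$. The sum is thus at most $m+(m-1)$.
\end{proof}

By Claim~\ref{clm:total}, we guess at most $3m$ modules altogether. By Claims~\ref{clm:shallow} and~\ref{clm:few}, each guess, including its extra bit, has at most $4\lambda m^2$ options. We abandon any branch that exceeds these limits.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

All $k$-frames can be listed in $(2k)^{O(k)}$ time, since each has at most $5k$ edges. For each of them, run the algorithm of Proposition~\ref{prop:abc} or~\ref{prop:d}. Abandon a branch as soon as a step is undefined or a bound proved above is exceeded. At the end of a branch, check that the blocks are admissible and partition $X$, and try all of the at most $2^k$ switchings for each tree. Only solutions pass this test. If a solution exists, then some branch for its frame follows an execution of \Fill\ and passes the test by Lemma~\ref{lem:greedy}.

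The algorithm does not need to know $\lambda$. Bounds on the numbers of cells and of shallow modules can be enforced using the actual number of anchors. The bound on the number of guessed blocks in Proposition~\ref{prop:abc} is enforced by allowing only fresh ones, and Lemma~\ref{lem:complete-count} holds on every branch.

Finally, Lemma~\ref{lem:scaffold} turns this search into an algorithm for either problem. For \textsc{Minimum Level}, the search is applied to fewer than $n$ restrictions of $\T$, each of which inherits the hypotheses and parameter bounds. \qed

\section{Taxa Missing at Random}\label{sec:random}

Random taxon coverage was studied for tree inference by Sanderson, McMahon, and Steel~\cite{SMS}. We use the following model. Given $n\ge2$ taxa, draw $t$ leaf sets by including each taxon in each set independently, with a probability that may depend on the taxon and the set but is at least $p>0$. Empty sets and taxa that occur in no set are discarded. The trees on these leaf sets are arbitrary, and may be chosen after the sets have been drawn.

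\begin{thm}\label{thm:random}
Each of the following holds with probability at least $1-2/n$, simultaneously for all $k$ and all choices of trees on the leaf sets drawn.
\begin{enumerate}[label=(\roman*),noitemsep]
\item If $t\ge5p^{-4}\ln n$ and the trees are binary, then \textsc{Hybridization Number} and \textsc{Minimum Level} are solved exactly in $(k/p)^{O(k)}\poly(n,t)$ time.
\item For fixed $p$ and $\Delta$ and any $t$, both problems are solved exactly in $k^{O(k)}(nt)^{O(k)}$ time on trees of out-degree at most $\Delta$.
\end{enumerate}
\end{thm}

\begin{proof}
A sequence of length $\ell$ satisfying~\eqref{eq:ladder} requires $\ell(\ell-1)/2$ distinct absences. The probability that one exists is at most
\[
(nt)^\ell(1-p)^{\ell(\ell-1)/2}\le\bigl(nt\,e^{-p(\ell-1)/2}\bigr)^\ell.
\]
Taking $\ell=1+\lceil4p^{-1}\ln(nt)\rceil$ shows that $\lambda\le\lceil4p^{-1}\ln(nt)\rceil$ with probability at least $1-1/n$. Also, the probability that $\T$ is not $c$-covered is at most $n^c(1-p^c)^t$. This is at most $1/n$ if $t\ge(c+1)p^{-c}\ln n$.

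For (i), take $c=4$ and apply Theorem~\ref{thm:main}(d). The running time is
\[
(k/p)^{O(k)}\,(1+\ln(nt))^{j}\,\poly(n,t)
\]
for an integer $j=O(k)$. Since $z^j\le j!\,e^z$ for $z\ge0$, the middle factor is at most $j!\cdot e\cdot nt$, which gives the stated bound.

For (ii), take $c=2\Delta+1$. If $t<(c+1)p^{-c}\ln n$, apply Theorem~\ref{thm:main}(a). Otherwise, apply Theorem~\ref{thm:main}(c). In both cases, $\beta=(nt)^{O(1)}$.
\end{proof}

The condition on $t$ in (i) is of the smallest order at which all taxa are observed. If every inclusion probability equals a constant $p<1$, then each taxon is absent from all trees independently with probability $(1-p)^t$, so $\Omega(\log n)$ trees are needed for this alone. Part (ii) shows that, for each fixed $k$, the NP-hard problem of constructing a level-$k$ network takes polynomial time for almost all patterns of missing taxa.

\section{Unbounded Multifurcations and Tree-Child Networks}\label{sec:mso}

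When the number of trees is a parameter, the bound on the out-degree can be dropped. We use display graphs and monadic second-order logic (MSO), an approach that Bryant and Lagergren~\cite{BL} introduced for the compatibility of unrooted trees.

The same proof covers the tree-child networks of~\cite{source}, in which reticulations may have any in-degree. Resolving each of their reticulations into a path of binary ones gives a network in which every tree node has a child that is not a reticulation. Conversely, contracting all edges between reticulations in such a network gives a tree-child network. Both operations preserve the reticulation number and the displayed trees. So we may take this condition on tree nodes as the definition.

\begin{thm}\label{thm:mso}
For $t$ trees with arbitrary leaf sets and out-degrees, \textsc{Hybridization Number}, its restriction to tree-child networks, and \textsc{Minimum Level} can be solved in $f(k,t)\poly(n)$ time, for a computable function $f$.
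\end{thm}

\begin{proof}
The \emph{display graph} $D$ is the disjoint union of the input trees with equally labelled leaves identified. We keep the edge directions and label nodes and edges by the trees they belong to.

Suppose that a network $N$ of level at most $k$ displays $\T$. Each biconnected component of $N$ becomes a tree after deleting at most $k$ edges, so $N$ has treewidth at most $k+1$. Replace each node of $N$ with a clique of $t$ copies, and join the cliques of adjacent nodes completely. The $i$th tree is a minor of the $i$th copy of $N$, and the copies of each leaf are adjacent. So $D$ is a minor of the resulting graph and has treewidth less than $t(k+2)$. We test this bound with Bodlaender's algorithm~\cite{Bod} and return \textsc{None} if it fails.

Try every $k$-frame $\Gamma$ and every choice of switchings $\sigma_T$ of $\Gamma$. We look for the sets $X_e$ of taxa on the edges $e$ of a solution. These sets partition $X$. They determine the set $F_T(e)$ carried by the first segment of $e$, as a union of sets $X_{e'}\cap L(T)$ specified by $\sigma_T$. The last segment carries $F_T(e)\setminus X_e$. We claim that the sets $X_e$ come from a solution with these valid switchings if and only if both of the following hold:
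\begin{enumerate}[label=(\Alph*)]
\item For each tree node of $\Gamma$ with incoming edge $e$, each outgoing edge $e'$, and each $T$, we have $F_T(e')\preceq_T F_T(e)\setminus X_e$.
\item For each $e$ and each non-empty $Z\subseteq X_e$, there is a non-empty admissible $Y\subseteq Z$ such that, for all $T$,
\[
Y\cap L(T)\ \preceq_T\ (F_T(e)\setminus X_e)\cup(Z\cap L(T)).
\]
\end{enumerate}
Condition (A) is validity at the nodes of $\Gamma$. A solution satisfies (B) by~\eqref{eq:restrict}: intersect $Z$ with the first block of $e$ that intersects it. Conversely, starting from $Z=X_e$ and repeatedly removing a set $Y$ given by (B) produces a list of blocks that is valid at all subdivision nodes. Each such $Y$ can be taken to be a cell, so the list can be computed in polynomial time.

These conditions form an MSO formula over $D$ whose length depends only on $k$ and $t$. Triplets are definable from reachability within a tree, and $\preceq_T$ is definable by~\eqref{eq:triplet}. For admissibility, $Y$ is compatible if and only if every $Z\subseteq Y$ with $|Z|\ge2$ has a non-empty proper subset $Z'$ with $Z'\cap L(T)\preceq_T Z\cap L(T)$ for all $T$. This is the criterion of~\cite{ASSU}. It is necessary because we can split at the root of a binary tree displaying $\T|Z$, and sufficient by recursive splitting and Lemma~\ref{lem:switch}.

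By Courcelle's theorem~\cite{Cou,ALS}, a satisfying assignment to the free set variables of an MSO formula $\varphi$ on a labelled graph of treewidth $w$ can be found, if one exists, in time $g(w,|\varphi|)$ times a polynomial in the size of the graph, with $g$ computable. Together with Lemma~\ref{lem:scaffold}, this solves the two unrestricted problems.

For tree-child networks, add two requirements. First, $X_e\ne\emptyset$ for each edge $e$ that ends in a sink. Second, each tree node of $\Gamma$ has an outgoing edge $e$ that ends in a tree node or has $X_e\ne\emptyset$. The scaffold that the proof of Lemma~\ref{lem:scaffold}(i) builds from a tree-child network satisfies both. Conversely, suppose that a solution satisfies both, and substitute trees for its blocks. There are no parallel edges, and cleaning up only deletes the sinks and suppresses their parents. Each tree node of $\Gamma$ then has a non-reticulate child by the second requirement. Every other tree node has a child in one of the substituted trees. So the network is tree-child.
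\end{proof}

\section{Conclusion}\label{sec:conclusion}

We have shown that optimal networks can be computed from many trees without first discarding the taxa that they do not share. For binary trees with randomly missing taxa, and at least logarithmically many of them, the problem is fixed-parameter tractable in the reticulation number alone, and also in the level alone. Our results are theoretical. We have not implemented the algorithms or tried to reduce the constants in the exponents.

Two questions remain open. Does Theorem~\ref{thm:main}(d) hold for $3$-covered inputs? This would give a common generalization of our result and the result on dense triplets~\cite{TH}. Our proof needs four taxa in one tree only in Lemma~\ref{lem:complete-count}.

Does Theorem~\ref{thm:random}(i) hold for tree-child networks? Procedure \Fill\ may move every taxon off an edge, which can destroy the tree-child property. With missing taxa, we can currently handle this class only when the number of trees is a parameter.

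\end{document}
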